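\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MonSigma}{\mathrm{Mon}\Sigma^1_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Min}{\mathit{min}}
\newcommand{\Max}{\mathit{max}}
\newcommand{\Succ}{\mathit{succ}}
\newcommand{\Tower}{\mathit{Tower}}
\newcommand{\val}{\mathit{val}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\mem}{\mathit{mem}}
\newcommand{\size}[1]{\|#1\|}

\title{Succinctness on linear orders by quantifier elimination}
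\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grohe and Schweikardt compared the sizes of first-order sentences with
two, three and four variables on finite linear orders. They showed that:
\begin{enumerate}[(i)]
\item passing from three variables to two costs only a polynomial
  increase in size;
\item passing from four variables to three can cost an exponential one.
\end{enumerate}
Both facts rest on an $\Omega(\sqrt m)$ lower bound for 3-variable
sentences that tell the order of length $m$ from a longer one. Its known
proofs are long case analyses. We prove it in about a page, by
eliminating quantifiers and watching the integers that appear.

We also show that the square root is optimal, and we include a short
proof of the non-elementary gap between monadic second-order and
first-order logic on linear orders.
\end{abstract}

\maketitle

\section{Introduction}

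Two logics may define the same properties and still need formulas of very
different sizes to do so. Finite linear orders are a basic test case. A
first-order sentence can only describe a finite or cofinite set of
lengths, and two variables suffice for every such set. What further
variables can offer is therefore \emph{succinctness}. Writing $\FO^k$ for
first-order logic with $k$ variables, the main theorem of Grohe and
Schweikardt~\cite{GS05} reads as follows.

\begin{theorem}\label{thm:main}
On finite linear orders:
\begin{enumerate}[\upshape(i)]
\item Every $\FO^3$-sentence of size $s$ is equivalent to an
  $\FO^2$-sentence of size $O(s^4)$.
\item There are $\FO^4$-sentences $\varphi_k$ of size $O(k)$ such that
  every $\FO^3$-sentence equivalent to $\varphi_k$ has size at least
  $2^{k/2}$.
\end{enumerate}
\end{theorem}

All the difficulty lies in one estimate: an $\FO^3$-sentence that
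distinguishes the order of length $m$ from a longer one has size
$\Omega(\sqrt m)$. In~\cite{GS05} this is proved, with the bound
$\frac12\sqrt m$, by a method derived from the formula size games of
Adler and Immerman~\cite{AI03}. Each node of the syntax tree is labelled
with two sets of interpretations and weighted by a minimal
\emph{separator} for them. The step across a quantifier takes seven
claims, the last with several layers of subcases. Fournier and
Tur\'an~\cite{FT26} extended the estimate to counting quantifiers and
improved it to $\sqrt m$ for $\FO^3$. Their proof, the simplest we know
of, reorganises the quantifier step by means of gap sets and gap
variables, but retains a game, separators, weights and a tree of cases.
Exponential gaps on other classes of structures were obtained by
Vinall-Smeeth~\cite{Vin24} and by Uezato and Nakamura~\cite{UN26}.

The proof given here uses none of these devices. We rewrite a formula as
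a Boolean combination of inequalities $u\le v+j$. Eliminating $\exists z$
adds an inequality on $\{u,z\}$ to one on $\{z,v\}$, so in general the
integers $j$ can double at every quantifier. With three variables,
however, inequalities on $\{x,z\}$ and on $\{z,y\}$ come from
\emph{disjoint parts of the formula}. Hence the integers between two
variables are bounded by the size of the formula. Those involving an
endpoint of the order grow by about that much per quantifier, and so are
at most quadratic. This gives the bound $\sqrt m$, even if only
quantifiers and successor atoms are counted. It also gives the general
lower bound theorem of~\cite{GS05}, on separators, with a better
constant.

The tools are classical. Quantifier elimination for discrete orders goes
back to Langford~\cite{Lan27}, the step we use is that of Fourier and
Motzkin (see~\cite[\S12.2]{Sch86}), and bounding the integers produced by
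an elimination is a standard technique~\cite{FR79}. Splitting the scope
of a quantifier into parts with two free variables is familiar from the
translation of $\FO^3$ into the calculus of relations~\cite{TG87}. The
idea of treating distances between variables separately from distances to
the endpoints is from~\cite{GS05}, and so is the rule
``$\ell+\ell'+1$'' of our Lemma~\ref{lem:elim}, which appears there as a
statement about separators. Our contribution is to see that, combined in
this way, these ingredients make the case analysis unnecessary.

We also show that the exponent $\frac12$ is the true one: the order of
length $m$ has an $\FO^3$-definition of size $O(\sqrt m)$. The best upper
bound we are aware of in earlier work is linear~\cite{GS05,FT26}.

The second result of~\cite{GS05} is independent of the first. For
completeness we prove it too, by a variant of a known encoding.

\begin{theorem}\label{thm:mso}
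On finite linear orders, there is no elementary bound on the increase in
size when first-order expressible sentences of monadic second-order logic
are translated into first-order logic.
\end{theorem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lower}
contains the lower bound. The two parts of Theorem~\ref{thm:main} are
deduced in Sections~\ref{sec:23} and~\ref{sec:34}, and
Theorem~\ref{thm:mso} is proved in Section~\ref{sec:mso}. No proof relies
on an outside result.

\section{Preliminaries}\label{sec:prelim}

For $N\in\NN=\{0,1,\dots\}$, the \emph{order of length $N$} is the
structure $\A_N$ on $\{0,\dots,N\}$ with the usual order $<$, the
successor relation $\Succ$, and constants $\Min=0$ and $\Max=N$. Formulas
may use all these symbols and equality; the notation $\FO^k(<)$ indicates
that only $<$ and equality occur. The variables of $\FO^3$ are $x,y,z$. A
\emph{term} is a variable or a constant. An \emph{interpretation} is some
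$\A_N$ with an assignment of the variables, and formulas are
\emph{equivalent} if they agree in all interpretations. Given
$\varphi(x,y)$, expressions such as $\varphi(y,x)$ or $\varphi(z,y)$
stand for the result of permuting the names of all variables, free and
bound.

The \emph{size} $\size\varphi$ is the number of nodes in the syntax tree
of $\varphi$. The \emph{cost} $q(\varphi)$ is the number of occurrences
of quantifiers and $\Succ$-atoms in $\varphi$. Thus
$q(\varphi)\le\size\varphi$.

\begin{definition}[succinctness, \cite{GS05}]
For a class $F$ of functions, a logic $L_1$ is \emph{$F$-succinct in} a
logic $L_2$ if, for some $f\in F$, each $L_1$-sentence $\varphi$ has an
equivalent $L_2$-sentence of size at most $f(\size\varphi)$.
\end{definition}

The \emph{components} of a formula are its maximal subformula occurrences
that are atomic or begin with a quantifier. They are disjoint, and the
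formula is a Boolean combination of them. Since an atom has two terms and
a quantifier binds one of the three variables,
\begin{equation}\label{eq:two}\tag{$*$}
\text{each component of an $\FO^3$-formula has at most two free
variables.}
\end{equation}

\section{Lower bound for $\FO^3$}\label{sec:lower}

\subsection{The lower bound theorem}

\begin{definition}[constraint]
Let $u,v$ be distinct terms. A \emph{constraint on $\{u,v\}$} is an
inequality $u\le v+j$ with $j\in\ZZ$, evaluated in the integers. Its
\emph{length} is the least $\ell\in\NN$ with $-\ell-1\le j\le\ell$.
\end{definition}

The negation of $u\le v+j$ is $v\le u+(-j-1)$, a constraint of the same
length on the same pair. So, up to negation, every constraint of length
$\ell$ has the form $u\le v+\ell$. We count \emph{true} and \emph{false}
among the Boolean combinations of constraints.

\begin{theorem}\label{thm:nf}
Every $\FO^3$-formula $\varphi$ of cost $q$ is equivalent to a Boolean
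combination of constraints in which only constants and free variables of
$\varphi$ occur, and in which a constraint has length at most
\[
\begin{array}{cl}
q & \text{if it is on two variables,}\\[2pt]
q(q+1)/2 & \text{if it is on a variable and a constant,}\\[2pt]
q^2 & \text{if it is on $\{\Min,\Max\}$.}
\end{array}
\]
\end{theorem}

The estimate behind Theorem~\ref{thm:main} follows at once.

\begin{corollary}\label{cor:sqrt}
If an $\FO^3$-sentence $\psi$ distinguishes $\A_m$ from $\A_n$, where
$m<n$, then
\[
\size\psi\ \ge\ q(\psi)\ \ge\ \sqrt m .
\]
\end{corollary}

\begin{proof}
The two orders must disagree on one of the constraints given by
Theorem~\ref{thm:nf}. Up to negation, it is $\Max\le\Min+j$ with
$j\le q(\psi)^2$. Disagreement means that $m\le j<n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nf}}

We first remove a single quantifier.

\begin{lemma}\label{lem:elim}
Let $\Gamma$ be a Boolean combination of constraints. Let $C$ consist of
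the constraints in $\Gamma$ and the constraints $\Min\le z$ and
$z\le\Max$, which have length $0$. Then $\exists z\,\Gamma$ is equivalent
to a Boolean combination of constraints without $z$, each of which is
\begin{enumerate}[\upshape(a)]
\item a member of $C$ or the negation of one, or
\item a constraint of length at most $\ell+\ell'+1$ on a pair $\{u,v\}$,
  where $\ell$ and $\ell'$ are the lengths of members of $C$ on $\{u,z\}$
  and on $\{z,v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to disjunctive normal form. As $\exists z$ distributes over $\vee$,
it is enough to treat a conjunction of members of $C$ and their
negations. After adding the conjuncts $\Min\le z$ and $z\le\Max$, we may
let $z$ range over $\ZZ$. Keep the conjuncts without $z$. The others are
lower bounds $u\le z+i$ and upper bounds $z\le v+j$, and both kinds
occur. Some integer $z$ satisfies them all if and only if no lower bound
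exceeds an upper bound, that is, if and only if
\[
u\ \le\ v+(i+j)
\]
for each lower bound and each upper bound. If $u$ and $v$ are the same
term, this is a truth value. Otherwise it is a constraint as in (b),
because $-\ell-\ell'-2\le i+j\le\ell+\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Write $\forall$ as $\neg\exists\neg$, which does not change the cost, and
use induction on $\varphi$. An atom whose two terms coincide is a truth
value. The other atoms $u<v$, $u=v$ and $\Succ(u,v)$ become
\[
u\le v-1,\qquad u\le v\,\wedge\,v\le u,\qquad
u\le v-1\,\wedge\,v\le u+1 .
\]
All these constraints have length $0$ except the last. That one has
length $1$, which is allowed since $\Succ(u,v)$ has cost $1$. The case of
a Boolean connective is immediate, since the three bounds increase with
$q$.

Now let $\varphi=\exists z\,\theta$; the other variables are symmetric.
The costs of the components of $\theta$ add up to $q-1$. Apply the
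induction hypothesis to each component, and apply Lemma~\ref{lem:elim} to
the resulting Boolean combination $\Gamma$. Only constants and free
variables of $\varphi$ remain. All members of $C$ obey the bounds for
$q-1$, which settles the constraints of kind (a). Consider one of kind
(b).
\begin{itemize}
\item If $u$ and $v$ are variables, then by \eqref{eq:two} the
  constraints on $\{u,z\}$ and $\{z,v\}$ come from \emph{different}
  components. Each has length at most the cost of its component, so
  $\ell+\ell'+1\le(q-1)+1=q$.
\item If exactly one of $u,v$ is a constant, then
  $\ell+\ell'+1\le(q-1)+\frac{(q-1)q}{2}+1=\frac{q(q+1)}{2}$.
\item If both are constants, then $\ell+\ell'+1\le(q-1)q+1\le q^2$.
  \qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:any}
With any number of variables, the same induction bounds all lengths by
$2^q-1$, because $2(2^{q-1}-1)+1=2^q-1$. As in Corollary~\ref{cor:sqrt},
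we get the familiar fact that a first-order sentence $\psi$ can
distinguish $\A_m$ from a longer order only if $m<2^{\size\psi}$.
\end{remark}

The proof of Theorem~\ref{thm:main} needs nothing more from this section.
The next two subsections recover the general form of the bound
in~\cite{GS05} and show that it is optimal.

\subsection{The bound in terms of separators}

We recall the definitions from~\cite{GS05}. Let $A$ and $B$ be sets of
interpretations, and let $\delta$ assign a number in $\NN$ to each
two-element subset of $\{\Min,\Max,x,y,z\}$. Then $\delta$ is a
\emph{separator} for $\langle A,B\rangle$ if for all $\mathcal I\in A$
and $\mathcal J\in B$ there is a pair $\{u,v\}$ with
$\delta(\{u,v\})\ge1$ such that the values $d,d'$ of $u-v$ in the two
interpretations satisfy
\[
\operatorname{sgn}d\ne\operatorname{sgn}d',\qquad\text{or}\qquad
d\ne d'\ \text{ and }\ \min(|d|,|d'|)\le\delta(\{u,v\}).
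\]
Let $c(\delta)$ be the largest sum of $\delta$ over two different pairs
of variables. Let $b(\delta)$ be the largest of $\delta(\{\Min,\Max\})$
and the sums $\delta(\{\Min,u\})+\delta(\{v,\Max\})$ for variables $u,v$.
The \emph{weight} of $\delta$ is $w(\delta)=\sqrt{c(\delta)^2+b(\delta)}$.

Theorem~3.6 of~\cite{GS05} is the following statement with $2$ in place
of $\sqrt3$.

\begin{corollary}\label{cor:sep}
If an $\FO^3$-formula $\psi$ holds throughout $A$ and fails throughout
$B$, then $\langle A,B\rangle$ has a separator of weight at most
$\sqrt3\,\size\psi$.
\end{corollary}

\begin{proof}
Let $s=\size\psi$. For a pair $p$ of variables, let $\delta(p)$ be the
total size of the components of $\psi$ whose set of free variables is
$p$. Put $\delta(p)=s(s+1)/2$ if $p$ contains exactly one constant, and
$\delta(\{\Min,\Max\})=s^2$. Then $c(\delta)\le s$ and
$b(\delta)\le2s^2$, so $w(\delta)\le\sqrt3\,s$.

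Apply Theorem~\ref{thm:nf} to each component of $\psi$. By
\eqref{eq:two}, whenever a resulting constraint is on the pair $p$, we
have $\delta(p)\ge1$ and its length is at most $\delta(p)$. Any
$\mathcal I\in A$ and $\mathcal J\in B$ disagree on one of these
constraints. Up to negation it is $u\le v+\ell$ with
$0\le\ell\le\delta(\{u,v\})$, so the two values of $u-v$, suitably named,
satisfy $d\le\ell<d'$. If $d\le0$, their signs differ. Otherwise
$0<d\le\delta(\{u,v\})$ and $d\ne d'$.
\end{proof}

\subsection{A matching upper bound}

In the proof of Theorem~\ref{thm:nf}, a long constraint on two variables
could lengthen a constraint on an endpoint again at every quantifier.
This really happens. We use the standard device of merging two copies of
a subformula by a universal quantifier~\cite{Sto74,FR79}; the point is to
do so within three variables.

\begin{proposition}\label{prop:upper}
For each $n\ge1$ there is an $\FO^3(<)$-sentence of size $O(\sqrt n)$
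that holds in $\A_N$ exactly if $N\ge n$. Consequently, $N=n$ can be
expressed in size $O(\sqrt n)$ too.
\end{proposition}

\begin{proof}
Let $k=\lceil\sqrt n\,\rceil$. Put
$\sigma_1(x,y):=x<y\wedge\neg\exists z\,(x<z\wedge z<y)$ and
$\sigma_{i+1}(x,y):=\exists z\,(\sigma_1(x,z)\wedge\sigma_i(z,y))$, so
that $\sigma_i$ says $y=x+i$. We construct formulas $\rho_t(x,y)$ of size
$O(k+t)$ that say
\[
|x-y|=k\quad\text{and}\quad y\ge tk .
\]
Start with $\rho_0:=\sigma_k(x,y)\vee\sigma_k(y,x)$, and let
$\rho_{t+1}(x,y)$ be
\[
x\ne y\ \wedge\ \forall z\,\Big[(z=x\vee z=y)\to
\exists x\,\Big(\big((z\ne y\wedge x=z)\vee(z=y\wedge x<y)\big)
\wedge\rho_t(y,x)\Big)\Big].
\]
For $x\ne y$, the choice $z=x$ asserts $\rho_t(y,x)$, that is, $|x-y|=k$
and $x\ge tk$. The choice $z=y$ asserts
$\exists x\,(x<y\wedge\rho_t(y,x))$, that is, $y\ge(t+1)k$. The condition
$x\ge tk$ follows from the other two, so $\rho_{t+1}$ is as required.

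Write $n=tk+r$ with $1\le t\le k$ and $0\le r<k$. Then
$\exists x\,\rho_t(x,y)$ says $y\ge tk$. Replacing a formula $\eta(y)$
that says $y\ge i$ by $\exists x\,(x<y\wedge\eta(x))$ raises $i$ by one.
Do this $r$ times and prefix $\exists y$.
\end{proof}

\section{$\FO^2$ vs.\ $\FO^3$}\label{sec:23}

In this section and the next, the deductions from the lower bound are
essentially those of~\cite{GS05}.

\begin{lemma}\label{lem:list}
Let $D\ge1$. A sentence $\psi$ that has the same truth value in all
$\A_N$ with $N\ge D$ is equivalent to an $\FO^2(<)$-sentence of size
$O(D^2)$.
\end{lemma}

\begin{proof}
Put $\eta_0(y):=(y=y)$ and
$\eta_{i+1}(y):=\exists x\,(x<y\wedge\eta_i(x))$. The sentence
$\chi_i:=\exists y\,\eta_i(y)$ has size $O(i+1)$ and says $N\ge i$. Take
the disjunction of the sentences $\chi_i\wedge\neg\chi_{i+1}$ for those
$i<D$ with $\A_i\models\psi$, together with $\chi_D$ if
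$\A_D\models\psi$. If there are no disjuncts, take $\neg\chi_0$.
\end{proof}

\begin{theorem}\label{thm:23}
$\FO^3$ is $O(m^4)$-succinct in $\FO^2(<)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:sqrt}, Lemma~\ref{lem:list} applies to any
$\FO^3$-sentence $\psi$ with $D=\size\psi^2+1$.
\end{proof}

This is Theorem~\ref{thm:main}(i). The converse translation is trivial,
since $\FO^2\subseteq\FO^3$.

\section{$\FO^3$ vs.\ $\FO$}\label{sec:34}

\begin{theorem}\label{thm:34}
$\FO$ is $2^{O(m)}$-succinct in $\FO^2(<)$, and hence in $\FO^3(<)$. On
the other hand, $\FO^4(<)$ is not $2^{o(m)}$-succinct in $\FO^3$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:any}, Lemma~\ref{lem:list} applies to any first-order
sentence $\psi$ with $D=2^{\size\psi}$. This gives the first assertion.
For the second, use the variables $x,y,z,z'$ and put
\begin{align*}
\theta_0(x,y)&:=\neg\exists z\,
  \big((x<z\wedge z<y)\vee(y<z\wedge z<x)\big),\\
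\theta_{k+1}(x,y)&:=\exists z\,\forall z'\,
  \big((z'=x\vee z'=y)\to\theta_k(z,z')\big).
\end{align*}
By induction, $\theta_k$ says $|x-y|\le2^k$. So
$\varphi_k:=\forall x\,\forall y\,\theta_k$ has size $\Theta(k)$, holds
in $\A_{2^k}$ and fails in $\A_{2^k+1}$. By Corollary~\ref{cor:sqrt},
every equivalent $\FO^3$-sentence has size at least $2^{k/2}$.
\end{proof}

The sentences $\varphi_k$ establish part (ii), and the proof of
Theorem~\ref{thm:main} is complete.

\section{$\FO$ vs.\ $\MSO$}\label{sec:mso}

Let $\MonSigma$ consist of the monadic second-order sentences
$\exists P_0\cdots\exists P_h\,\varphi$ with $\varphi$ first-order in $<$
and the sets $P_i$. Let $\Tower(0)=1$ and $\Tower(h+1)=2^{\Tower(h)}$. We
prove Theorem~\ref{thm:mso} in the quantitative form given
in~\cite{GS05}. In place of the nested binary counters used there, we
encode hereditarily finite sets. This encoding and its short equality
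formula are known from \cite[\S10.3]{FG06} and~\cite{DGKS07}, and Hella
and Vilander~\cite{HV22} use a similar one on words.

\begin{lemma}\label{lem:mso}
For each $h\ge1$ there are a number $n_h\ge\Tower(h)-1$ and a
$\MonSigma$-sentence $\Psi_h$ of size $O(h^2)$ that holds in $\A_N$
exactly if $N\ge n_h$.
\end{lemma}

\begin{proof}
Let $V_0=\{\emptyset\}$ and let $V_i$ be the power set of $V_{i-1}$, so
that $|V_i|=\Tower(i)$. Given subsets $P_0,\dots,P_h$ of $\A_N$, put
\[
E_i(x,y):=P_{i-1}(y)\wedge x<y\wedge
\neg\exists z\,(x<z\wedge z<y\wedge P_i(z))\qquad(1\le i\le h).
\]
Define $\val_i(a)\in V_i$ for every position $a$ by $\val_0(a)=\emptyset$
and $\val_i(a)=\{\val_{i-1}(b):E_i(a,b)\}$. Call $P_0,\dots,P_h$
\emph{complete} if $\val_i$ maps $P_i$ onto $V_i$ for each $i\le h$.

Let $\eq_0(x,y):=(x=x)$, and let $\eq_i(x,y)$ be
\begin{multline*}
\forall x'\,\forall y'\,\Big[\big((x'=x\wedge y'=y)\vee
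(x'=y\wedge y'=x)\big)\to{}\\
\forall x\,\big(E_i(x',x)\to
\exists y\,(E_i(y',y)\wedge\eq_{i-1}(x,y))\big)\Big].
\end{multline*}
This formula has size $O(i)$. It asserts both inclusions between
$\val_i(x)$ and $\val_i(y)$, hence their equality. Thus
$\mem_i(z,x):=\exists y\,(E_i(x,y)\wedge\eq_{i-1}(y,z))$ says
$\val_{i-1}(z)\in\val_i(x)$. Let $\alpha_0:=\exists x\,P_0(x)$, and for
$i\ge1$ let $\alpha_i$ be the conjunction of
$\exists x{\in}P_i\;\neg\exists y\,E_i(x,y)$ and
\[
\forall x{\in}P_i\ \forall y{\in}P_{i-1}\ \exists x'{\in}P_i\ \forall z\,
\big(\mem_i(z,x')\leftrightarrow(\mem_i(z,x)\vee\eq_{i-1}(z,y))\big).
\]
So $\alpha_i$ says that $\val_i(P_i)$ contains $\emptyset$ and is closed
under adjoining an element of $\val_{i-1}(P_{i-1})$. By induction on $i$,
the conjunction of $\alpha_0,\dots,\alpha_h$ expresses completeness. Let
$\Psi_h:=\exists P_0\cdots\exists P_h\,(\alpha_0\wedge\dots\wedge\alpha_h)$.

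Every model of $\Psi_h$ has at least $\Tower(h)$ elements. Appending an
element outside all $P_i$ preserves completeness, so it remains to find
one model. For $S\in V_i$, let the word $W_i(S)$ consist of the letter
$i$ followed by the words $W_{i-1}(T)$ for $T\in S$; in particular,
$W_0(\emptyset)=0$. Concatenate all $W_h(S)$ with $S\in V_h$, and let
$P_i$ be the set of positions with letter $i$. Every letter $i-1$ lies in
a block $W_i(S)$, and the nearest letter $i$ before it is the first
letter of that block. By induction, the first position of a block
$W_i(S)$ therefore has value $S$ under $\val_i$. Each $S\in V_i$ has a
block, since $\{S\}\in V_{i+1}$. So these sets are complete.
\end{proof}

\begin{theorem}
The $\FO(<)$-expressible fragment of $\MonSigma$ is not
$\Tower(o(\sqrt m))$-succinct in $\FO(<)$.
\end{theorem}

\begin{proof}
Let $h\ge2$. The sentence $\Psi_h$ is $\FO(<)$-expressible by
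Lemma~\ref{lem:list}. An equivalent first-order sentence of size $s$
distinguishes $\A_{n_h-1}$ from $\A_{n_h}$, so Remark~\ref{rem:any} gives
$2^s\ge n_h>\Tower(h)/2$. Hence $s\ge\Tower(h-1)$, whereas
$h\le\size{\Psi_h}=O(h^2)$.
\end{proof}

\section{Conclusion}

The lower bound for $\FO^3$ comes down to one elimination step and the
observation \eqref{eq:two}, and by Proposition~\ref{prop:upper} the
argument loses only a constant factor. It leaves the following questions
unanswered.
\begin{itemize}
\item What is the least exponent that can replace $4$ in
  Theorem~\ref{thm:23}?
\item Grohe and Schweikardt ask whether $\FO$ has a polynomial
  translation into $\FO^4$ on linear orders. With four variables, one
  component can supply both constraints in Lemma~\ref{lem:elim}(b), and
  lengths can double. A superpolynomial gap would need a finer measure
  than the greatest length.
\item On words, formulas no longer reduce to constraints of this kind. Is
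  there a normal form that gives equally short lower bound proofs there?
\end{itemize}

\end{document}
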